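# Bidding Wars between Regret-Minimizing Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-run behavior of regret-minimizing agents with equal values in generalized first-price auctions with linearly decreasing click-through rates. From an uninformed start, identical multiplicative-weights agents converge to a sequence of bidding wars that we give in closed form. We prove this for agents that learn from a pooled record of bids, for self-play with expected utilities, and for independently learning agents in large markets. The last two results also cover follow the perturbed leader. We further show that this cycle is the only way in which mean-based agents with nonnegative regret can keep their bids close together. This refutes the limit distribution predicted by Kolumbus and Nisan. On the cycle, average utilities exceed the Nash utility at almost all times, and in a large market a user gains by overstating his value to his agent. The convergence results apply equally to price competition with captive consumers.

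## 1 Introduction

A generalized first-price (GFP) auction ranks advertisers by their bids and charges each his own bid per click. Suppose that the bidding is left to learning agents. What will they do in the long run? The auction has no pure equilibrium, and the regret guarantee only confines the outcome to a large set of coarse correlated equilibria.

Kolumbus and Nisan [1] simulated two multiplicative-weights agents with value 1 competing for slots with click-through rates 1 and 1/2. The two bids stayed almost equal and traced a sawtooth, a pattern also seen in real GFP auctions [2]. They predicted that the empirical distribution of the bids is that of $(x,x)$, where $x$ follows the mixed Nash equilibrium. They left the derivation of the distribution actually selected as an open problem.

We study this problem for $n\ge2$ bidders with value 1 and $n$ slots whose click-through rates fall in equal steps from 1 to $\alpha\in(0,1)$. For $n=2$ this is the general two-slot auction. Bids lie on an $\epsilon$-grid. In the symmetric equilibrium of the continuous auction, bids are spread over $[0,1-\alpha]$ and each bidder has utility $\alpha$.

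Reading $1-x$ as a price turns the auction into the Burdett–Judd market [3] in which a fraction $q$ of consumers see one price and the rest see two, with $\alpha=q/(2-q)$. For $n=2$ this is Varian's model of sales [4]. Our convergence theorems therefore also describe price competition among learning algorithms in these markets.

### 1.1 The Cycle

Fix a *phase* $\varphi>0$. A *war* starts at each time $\varphi\alpha^{-k}$, $k\in\mathbb Z$. Let $\varphi_t$ be the latest start that is at most $t$, and define

$$\beta_\varphi(t)=1-\sqrt{\frac{\alpha}{(1+\alpha)\,t/\varphi_t-1}}.$$

During each war this bid climbs from 0 to $1-\alpha$, and then it collapses to 0. Each war is $1/\alpha$ times as long as the previous one. If $b^i_t$ is the bid of agent $i$ in round $t$, the distance of a history from the cycle is

$$\Delta_T=\inf_{\varphi>0}\ \frac1{nT}\sum_{i=1}^n\sum_{t=1}^T|b^i_t-\beta_\varphi(t)|.$$

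We consider *leader agents*, a class that contains multiplicative weights and follow the perturbed leader with Gaussian noise. Their learning rate $\eta$ satisfies $\eta\to0$ and $\eta T\to\infty$. An agent may learn from its opponents' realized bids (*private* feedback), from their mixed strategies (*expected* feedback), or from the record of all bids (*pooled* feedback). A *perturbed start* is a common, arbitrarily small, random perturbation of the initial scores. Section 3 gives the definitions.

**Theorem 1.** *For every $\delta>0$ and all sufficiently small $\epsilon$, identical leader agents satisfy $\limsup_{T\to\infty}\mathbb E[\Delta_T]\le\delta$ in each of the following cases.*

*(a) Multiplicative weights with pooled feedback, any fixed initial weights, and $\eta T/\log T\to\infty$.*

*(b) Expected feedback and a perturbed start.*

*(c) Private feedback and a perturbed start, if either $\eta T=o(\log T)$ or $n\ge n_0$. The threshold $n_0$ may depend on $\epsilon$ and $\delta$, but not on $\eta$ or $T$. For $n\ge n_0$, one of the bidders may behave arbitrarily.*

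Cases (a) and (b) allow every $n\ge2$. They include the standard rate $\eta=T^{-1/2}$, as does the large-market part of (c). The convergence is global: the agents are not assumed to start near the cycle.

### 1.2 Agents That Bid Close to Each Other

The cycle is forced once bids stay close together, even if the agents run different algorithms. Let $D_t$ be the average of $|b^i_t-b^j_t|$ over pairs $i\neq j$.

**Theorem 2.** *For every $\delta>0$ there is $\xi>0$ such that the following holds for all $n$ and all $\epsilon\le\xi$. If the agents are mean-based and their regrets are at least $-o(T)$ with probability tending to 1, then*

$$\Pr\Big[\tfrac1T\textstyle\sum_tD_t\le\xi\ \text{ and }\ \Delta_T>\delta\Big]\to0.$$

The hypotheses hold for any leader agents with private feedback, and so in the setting of [1]. The empirical distribution of the cycle oscillates forever. Hence, on a fine grid, these dynamics cannot converge in the sense of [1] to any distribution concentrated near the diagonal. In particular, they do not converge to the predicted one.

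The regret condition is needed. Agents that step through a mixed equilibrium together, on a fixed schedule, obey the mean-based constraint and stay on the diagonal. Their regret is negative.

### 1.3 Utilities, Revenue and Incentives

**Corollary 1.** *For leader agents, as $T\to\infty$ and then $\Delta_T,\epsilon\to0$, the average utility of each user over the first $t=\Omega(T)$ rounds approaches*

$$\frac{\alpha(1+\alpha)\,\zeta}{1+\alpha\zeta^2},\qquad\text{where }\zeta=\frac1{1-\beta_\varphi(t)}.$$

*This equals the Nash utility $\alpha$ at the start of each war and is larger at all other times. Its maximum is $\sqrt\alpha\,(1+\alpha)/2$. The average revenue per bidder is $(1+\alpha)/2$ minus this utility.*

For $\alpha=1/2$ the utility oscillates between $0.5$ and $0.5303$, and its mean in logarithmic time is $0.5200$. The prediction of [1] gives $\frac34\ln2\approx0.5199$, which helps explain its good fit to simulations. The peak ratio to the Nash utility, $(1+\alpha)/(2\sqrt\alpha)$, is unbounded as $\alpha\to0$.

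We can also ask whether a user should report his true value to his agent. Since average utilities oscillate, we evaluate them at a time $t$ whose logarithm is uniform on $[\log(\alpha T),\log T]$.

**Theorem 3.** *Consider private feedback and a perturbed start, and suppose that all other users report truthfully. Let $T\to\infty$, then $n\to\infty$, then $\epsilon\to0$. Reporting $w>1$ instead of 1 raises a user's expected average utility by*

$$(w-1)\Big(\frac{1+\alpha}2-\frac{1-\alpha}{\ln(1/\alpha)}\Big)+o(w-1).$$

The coefficient is the difference between the arithmetic and logarithmic means of 1 and $\alpha$, so it is positive.

### 1.4 Methods and Scope

The proof has two parts. First, identical agents synchronize. Randomizing between bids expands volume in the space of scores, and the available volume grows only polynomially with time. Second, synchronized play conserves a quadratic quantity. This quantity starts at zero and turns out to be a squared distance from the cycle.

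We do not treat unequal values, and we give no convergence rates. For few bidders with private feedback and the standard learning rate, we do not prove that the bids stay close. In that case Theorem 2 identifies the dynamics conditionally on the closeness observed in [1].

## 2 Further Related Work

Positive results on learning in auctions and markets mostly concern convergence to a pure equilibrium. For single-item first-price auctions, see [1, 5, 6, 7]. Bichler, Hierhager and Höhener [8] prove convergence of gradient self-play in Bayesian auctions, including GFP auctions, where a continuum of private values makes the equilibrium pure. Nisan and Zerah [9] show that mean-based and related learners reach competitive prices under logit demand, by iterated dominance. In our game no bid in $[0,1-\alpha)$ can be eliminated in this way in the continuous limit.

Sawtooth prices are known as Edgeworth cycles. Maskin and Tirole [10] obtain them as equilibria among forward-looking firms. Hopkins and Seymour [11] and Lahkar [12] show that dispersed-price equilibria can be unstable under learning, and Lahkar proves that a limit cycle exists in a special case. Cason, Friedman and Hopkins [13] find persistent cycles in experiments. Wars of geometrically growing length are an instance of Shapley's polygon [14], whose relation to replicator dynamics is developed in [15, 16]. Benaïm, Hofbauer and Hopkins [17] propose its time average as a solution concept, and Biggar and Papadimitriou [18] give a stability test for a given cycle. We know of no earlier result that identifies the global limit of no-regret learning in these auctions or markets.

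Our volume argument follows Cheung and Piliouras [19]. Nearly pure play of stochastic multiplicative weights in zero-sum games is studied in [20]. That regularized learners have nonnegative regret is due to Gofer and Mansour [21]. Our use of a conserved energy to bound a distance resembles the proof of the stability of peakons by Constantin and Strauss [22].

## 3 Preliminaries

**The auction.** The set $B$ of bids consists of the multiples of $\epsilon$ in $[0,1]$, and $K=|B|$. Ties are broken uniformly. The utility of bidder $i$ is the average over $j\ne i$ of $u(b^i,b^j)$, where

$$u(x,y)=(1-x)\cdot\begin{cases}1&x>y,\\ (1+\alpha)/2&x=y,\\ \alpha&x<y.\end{cases}$$

We extend $u$ bilinearly to distributions. Directly from the definition,

$$u(x,y)+u(y,x)=u(x,x)+u(y,y)-\tfrac{1-\alpha}2|x-y|.\tag1$$

Given independent mixed bids $p^1,\dots,p^n$, let $\bar p$ be their average, $m$ the mean of $\bar p$, and $p^{-i}$ the average of the $p^j$ with $j\neq i$. Let $D$ be the expected distance between two bids, averaged over pairs of bidders. By (1),

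$$\frac1n\sum_iu(p^i,p^{-i})=u(m,m)-\tfrac{1-\alpha}4D.\tag2$$

Let $\sigma^i_t(x)$ be the total utility that the fixed bid $x$ would have given bidder $i$ in the first $t$ rounds. His regret $R^i_t$ is $\max_x\sigma^i_t(x)$ minus his actual total utility. An agent is *mean-based* [23] if, for some $\gamma_T\to0$, in each round it puts probability at most $\gamma_T$ on each bid whose score trails the maximum by more than $\gamma_TT$.

**Leader agents.** A leader agent holds scores $\theta_t\in\mathbb R^B$, draws its bid from $p_t=\nabla\Psi(\theta_t)$, and updates $\theta_{t+1}=\theta_t+\eta g_t$. We require the following.

- $\Psi$ is convex and $C^2$ with bounded Hessian.
- $\nabla\Psi$ is a probability vector, and $\Psi(\theta)-\max_x\theta(x)$ is bounded.
- For each $\delta>0$, the trace of $\nabla^2\Psi$ is bounded away from 0 on the set where $\max_xp(x)\le1-\delta$.

Multiplicative weights, in its exponential form, has $\Psi=\ln\sum_xe^{\theta(x)}$, with trace $1-\sum_xp(x)^2$. For follow the perturbed leader, $\Psi$ is the expected maximum of the scores after adding standard Gaussian noise. There $\partial p(x)/\partial\theta(x)$ is $2^{-1/2}$ times the Gaussian perimeter of the event that $x$ leads. The last requirement then follows from the Gaussian isoperimetric inequality.

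The vector $g^i_t$ depends on the feedback:

- *Private:* the average of $u(\cdot,b^j_t)$ over $j\ne i$.
- *Expected:* $u(\cdot,p^{-i}_t)$.
- *Pooled*, for identical agents only: the average of $u(\cdot,b^j_t)$ over all $j$.

Identical agents share $\Psi$, $\eta$ and $\theta_1$. In a perturbed start, $\theta_1$ is uniform on $[-\gamma,\gamma]^B$ for a fixed $\gamma>0$. Constants denoted by $C$ may change from line to line.

**Definition 1.** A history of length $T$ is *$\kappa$-accurate* if

$$\frac1n\sum_i\sum_{t\le T}\Big(\max_x\sigma^i_{t-1}(x)-\sigma^i_{t-1}(b^i_t)\Big)\le\kappa T^2\qquad\text{and}\qquad\frac1n\sum_iR^i_T\ge-\kappa T.$$

The next lemma is routine and is proved in the appendix.

**Lemma 1.** *For every $\kappa>0$ there is $L$, independent of $n$, with the following property. With probability tending to 1, for all $t\in[L/\eta,T]$, a leader agent $i$ satisfies*

$$\sum_{r\le t}\Big(\max_x\sigma^i_{r-1}(x)-\sigma^i_{r-1}(b^i_r)\Big)\le\kappa t^2\qquad\text{and}\qquad|R^i_t|\le\kappa t.$$

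*Under private feedback this holds whatever the other bidders do, and the agent is mean-based.*

## 4 Synchronization

Under pooled or expected feedback, identical agents share a mixed bid $p_t$ and sample from it independently. We show that $p_t$ is almost always close to a point mass.

**Lemma 2.** *For multiplicative weights with pooled feedback,*

$$\frac1T\sum_t\mathbb E[D_t]\le\frac4{1-\alpha}\Big(\frac{K\ln(nT+1)}{\eta T}+\frac{n\eta}8\Big).$$

*Proof.* A history has probability $P=\prod_{t,j}p_t(b^j_t)$. We compare this with $\tilde P=\prod_{t,j}p_{t+1}(b^j_t)$.

The distribution $p_{t+1}$ depends only on the number of times each bid was placed in rounds $1,\dots,t$. Given the final counts, we can therefore generate a history backwards: draw the last round from $p_{T+1}$, remove it from the counts, and repeat, aborting if a count becomes negative. This produces each history with these final counts with probability $\tilde P$. There are at most $(nT+1)^K$ final count vectors, so Jensen's inequality gives

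$$\mathbb E\ln(\tilde P/P)\le K\ln(nT+1).$$

By Hoeffding's lemma,

$$\ln\frac{p_{t+1}(x)}{p_t(x)}\ge\eta\big(g_t(x)-\langle p_t,g_t\rangle\big)-\frac{\eta^2}8.$$

Summing the bracket over the bids of round $t$ gives

$$\frac1n\sum_{j,l}\big(u(b^j_t,b^l_t)-u(p_t,b^l_t)\big).$$

Conditionally on the past, the terms with $j\neq l$ have mean zero. The others contribute $\sum_xp_t(x)u(x,x)-u(p_t,p_t)$ in total, which by (1) is $\frac{1-\alpha}4$ times the conditional mean of $D_t$. Summing over $t$ proves the lemma. ∎

**Lemma 3.** *With expected feedback and a perturbed start, $\frac1T\sum_t\mathbb E[D_t]\to0$ as $\eta T\to\infty$, uniformly in $\eta\le1$ and $n$.*

*Proof.* Let $A=(u(x,y))_{x,y\in B}$. If the coordinates of $v$ sum to zero, then (1) gives

$$v^\top Av=\frac{1-\alpha}2\int_0^1\Big(\sum_{x\le r}v_x\Big)^2dr\ge\lambda\|v\|^2$$

for a constant $\lambda>0$.

The update map $\Phi(\theta)=\theta+\eta A\nabla\Psi(\theta)$ is injective. Indeed, if $\Phi(\theta)=\Phi(\theta')$, then

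$$0=\langle p-p',\theta-\theta'\rangle+\eta\,(p-p')^\top A(p-p').$$

Both terms are nonnegative, so $p=p'$ and hence $\theta=\theta'$.

Put $N=\nabla^2\Psi(\theta)$. This matrix is positive semidefinite, and its range consists of vectors with zero sum. The eigenvalues of $N^{1/2}AN^{1/2}$ therefore have nonnegative real parts, whose sum is at least $\lambda\operatorname{tr}N$. Consequently,

$$|\det\Phi'(\theta)|=|\det(I+\eta N^{1/2}AN^{1/2})|\ge1+\eta\lambda\operatorname{tr}N.$$

After $T$ steps the initial cube is mapped injectively into a cube of side $2\gamma+\eta T$. The change-of-variables formula and Jensen's inequality give

$$\mathbb E\sum_t\ln\big(1+\eta\lambda\operatorname{tr}\nabla^2\Psi(\theta_t)\big)\le K\ln\Big(1+\frac{\eta T}{2\gamma}\Big).$$

The trace is bounded, so its expected time average tends to 0. By the last requirement on $\Psi$, so does that of $1-\max_xp_t(x)$. Twice this quantity bounds the conditional mean of $D_t$. ∎

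**Lemma 4.** *Consider private feedback, with $j\in\{0,1\}$ of the identical agents replaced by an arbitrary bidder. For $t\le T$, the value of $\mathbb E[D_t]$ differs from its value under expected feedback without replacement by at most $Ce^{C\eta T}(\eta\sqrt T+j/n)$. Here $C$ depends only on $K$ and $\Psi$.*

*Proof.* Start both processes from the same $\theta_1$. Let $e_t$ be the expected distance between the two score vectors, averaged over the leader agents. The sampling errors form a martingale, and $\nabla\Psi$ is Lipschitz. Hence

$$e_t\le C\eta\sqrt T+C\eta\sum_{r<t}(e_r+j/n).$$

The two values of $\mathbb E[D_t]$ differ by at most $C(e_t+j/n)$, and Gronwall's inequality completes the proof. ∎

## 5 Generalized First-Price Auctions

### 5.1 Scores as Inner Products

We represent a bid $x\in[0,1-\alpha]$ by $\zeta=1/(1-x)\in[1,1/\alpha]$. In the Hilbert space $L^2([1,1/\alpha],dy/y)$, define

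$$k_\zeta(y)=\frac y\zeta\big(\alpha+(1-\alpha)\mathbf 1[y<\zeta]\big).$$

Suppose that the opponents' past bids have density $h$ in this coordinate, with total mass $t$. The score of $\zeta$ is then

$$\frac1\zeta\Big(\alpha t+(1-\alpha)\int_1^\zeta h\Big)=\langle h,k_\zeta\rangle,\qquad\text{and}\qquad\|k_\zeta\|^2=\frac{1-\alpha^2}2.\tag3$$

The norm does not depend on $\zeta$. The functions $k_\zeta$ are distinct, except that $k_1=k_{1/\alpha}$.

On the cycle, time and the current bid are related by

$$t=\varphi_t\,\frac{1+\alpha\zeta^2}{1+\alpha}.\tag4$$

Adding the densities $dt/d\zeta$ of all wars up to time $t$ gives $h=2\alpha\varphi_t\zeta\,k_\zeta/(1-\alpha^2)$. By Cauchy–Schwarz, the best fixed bid is the current bid $\beta_\varphi(t)$, and its score is $\alpha\varphi_t\zeta$. It is the only best bid, except that $1-\alpha$ ties with it at the start of a war.

Let

$$H_\varphi(x,t)=\alpha t+(1-\alpha)\,\big|\{s\le t:\beta_\varphi(s)<x\}\big|$$

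be the number of clicks that a fixed bid $x$ gets against the cycle. The cycle spends time $O(rT)$ within distance $r$ of any given bid. If a history is within $\delta$ of $\beta_\varphi$ on average, taking $r=\sqrt\delta$ shows that, for all $i$, $x$ and $t\le T$,

$$\big|\text{clicks of the fixed bid $x$ for bidder $i$ up to time }t-H_\varphi(x,t)\big|\le C\sqrt\delta\,T+o(T).\tag5$$

Here $C$ depends only on $\alpha$.

### 5.2 A Conservation Law

**Definition 2.** A *path* is a measurable family of mixed bids $p^1(t),\dots,p^n(t)$ on $B$, for $t\in[0,1]$, such that for almost every $t$ each $p^i(t)$ is supported on the maximizers of

$$S^i(x,t)=\int_0^tu(x,p^{-i}(s))\,ds.$$

The *spread* of the path is $\int_0^1D(t)\,dt$.

We will use the following fact repeatedly. For almost every $t$, the maximum of $S^i(\cdot,t)$ over any given set of bids has derivative $u(x,p^{-i}(t))$, for every $x$ that attains this maximum. The reason is that the difference between the maximum and $S^i(x,\cdot)$ is nonnegative and vanishes at $t$.

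**Proposition 1.** *For every $\delta>0$ there is $\xi>0$ such that, for all $n$ and all $\epsilon\le\xi$, every path with spread at most $\xi$ satisfies, for some $\varphi$,*

$$\int_0^1\!\!\int|x-\beta_\varphi(t)|\,\bar p(t)(dx)\,dt<\delta.$$

*Proof.* Take any sequence of paths along which $\epsilon$ and the spread tend to 0. Pass to a subsequence along which $dt\otimes\bar p(t)$ converges weakly to a measure $\nu=dt\otimes f_t$. It suffices to show that, for some $\varphi$, the measure $f_t$ is the point mass at $\beta_\varphi(t)$ for almost every $t$.

Let $\mu$ be the bid marginal of $\nu$. It is supported on $[0,1-\alpha]$, since higher bids are strictly dominated by 0. We have $\int|x-m|\,d\bar p\le2D$ and $p^{-i}\le2\bar p$. Hence $dt\otimes\delta_{m(t)}$ and $dt\otimes p^{-i}(t)$ also converge to $\nu$, the latter uniformly in $i$.

Let $I=[c,d]$, where $c<d$, $0<d<1$, and neither endpoint is an atom of $\mu$. Let $\rho_I$ equal 1 below $I$, $(1+\alpha)/2$ on $I$, and $\alpha$ above $I$. Let $\bar V_I(t)$ be the average over $i$ of $\max_{x\in I\cap B}S^i(x,t)$. We claim that for $s<t$,

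$$(1-d)\int_s^t\!\!\int\rho_I\,df_r\,dr-o(1)\ \le\ \bar V_I(t)-\bar V_I(s)\ \le\ (1-c)\int_s^t\!\!\int\rho_I\,df_r\,dr+o(1).\tag6$$

To see this, divide the bids into those below, in, and above $I$. The mass that $\bar p$ puts outside the part containing $m$ has time integral $o(1)$. Up to errors bounded by a constant times this mass and $D$, there are two cases.

- If $m\notin I$, every bid in $I$ gets $\rho_I(m)$ clicks.
- If $m\in I$, each bidder with $p^i(I)>0$ has a global maximizer in $I$, so his maximum over $I$ grows at rate $u(p^i,p^{-i})$. By (2), the average rate is $(1-m)\rho_I(m)$.

In both cases the rate lies between $(1-d)\rho_I(m)$ and $(1-c)\rho_I(m)$. Integrating gives (6).

*Claim 1: $\mu$ has a bounded density.*

At time 1, the average score of the highest grid point in $I$ tends to

$$(1-d)\Big(\int\rho_I\,d\mu+\frac{1-\alpha}2\,\mu(I)\Big).$$

By (6), this is at most $(1-c)\int\rho_I\,d\mu$. Therefore $\mu(I)\le 2(d-c)/((1-\alpha)(1-d))$, which proves the claim.

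It follows that the scores $S^i$ converge uniformly to the Lipschitz function $S(x,t)=\int_0^tu(x,f_s)\,ds$ on $[0,1]^2$. Let $U(t)=\max_xS(x,t)$, and let $\Gamma(t)$ be the set of maximizers. For $t>0$ we have $\Gamma(t)\subseteq[0,1-\alpha]$. Passing to the limit in Definition 2 and in (2) shows that, for almost every $t$,

$$f_t(\Gamma(t))=1\qquad\text{and}\qquad U'(t)=\int u(x,x)\,f_t(dx).$$

Also, (6) holds without error terms for $V_I(t)=\max_{x\in I\cap[0,1]}S(x,t)$.

*Claim 2: For almost every $t$, the measure $f_t$ is a point mass at some bid $b(t)$, and*

$$U'(t)=u(b(t),b(t))=u(x,b(t))\quad\text{for all }x\in\Gamma(t).$$

For almost every $t$ we may differentiate (6) for all rational $I$ simultaneously. If $x\in\Gamma(t)\cap I$, then $U-V_I$ is nonnegative and vanishes at $t$, so $V_I'(t)=U'(t)$. Shrinking $I$ to $x$ gives $U'(t)=u(x,f_t)$.

Integrating this against $f_t$ gives $u(f_t,f_t)=\int u(x,x)\,f_t(dx)$. By (1), $f_t$ is a point mass. This proves the claim, and we call the times at which it holds *regular*.

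*Claim 3: Almost every time has a neighborhood on whose regular times $b$ is nondecreasing.*

Let $t_0\in(0,1)$ be regular, and put $x_0=b(t_0)$. We may assume that each neighborhood of $x_0$ is visited by $b$ at regular times arbitrarily soon after $t_0$. This excludes only countably many $t_0$, because a set of reals has only countably many points that are isolated from the right.

The equation $u(x,x_0)=u(x_0,x_0)$ has at most one solution on each side of $x_0$, so $\Gamma(t_0)$ is finite. For any other $y\in\Gamma(t_0)$, identity (1) and Claim 2 give $u(y,y)>u(x_0,y)$. We can thus choose a closed interval $I$ that is a neighborhood of $x_0$ in $[0,1]$, and a disjoint neighborhood $I'$ of $\Gamma(t_0)\setminus\{x_0\}$, such that

$$u(y,y)>u(x,y)\quad\text{whenever }x\in I\text{ and either }y\in I'\text{ or }x<y\in I.\tag7$$

The second alternative holds for short $I$ because $(1+\alpha)/2>\alpha$. Choose an open interval $J\ni t_0$ on which $\Gamma(t)\subseteq I\cup I'$.

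For $a\in I$, put

$$G_a(t)=U(t)-\max_{x\in I,\ x\le a}S(x,t).$$

If $G_a(t)>0$ at a regular time $t\in J$, then $b(t)$ lies in $I'$ or in the part of $I$ above $a$. By (7), $U$ then grows faster than each of the scores in this maximum. So once $G_a$ is positive, it remains positive for the rest of $J$.

Pick a regular time $t_1>t_0$ in $J$ with $b(t_1)\in I$. Taking $a=\max I$ shows that $\Gamma(t)$ meets $I$ for every $t<t_1$ in $J$. At such a regular time, Claim 2 and (7) imply that $b(t)\in I$ and that no point of $\Gamma(t)\cap I$ lies below $b(t)$. Thus $G_a(t)>0$ for all $a<b(t)$ in $I$, and these gaps stay positive. Hence $b(t')\ge b(t)$ for all regular $t'\in(t,t_1)$, proving the claim.

We now switch to the coordinate $z(t)=1/(1-b(t))$. Let $h_t$ be the density of the time that $z$ spends at each level during $[0,t]$. By Claim 1 these densities are uniformly bounded. In particular, $z$ avoids any given null set at almost all times.

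*Claim 4: For all $t$, we have $\|h_t\|^2=2U(t)^2/(1-\alpha^2)$.*

Consider an interval $[s,s']$ on which $z$ is nondecreasing. The time at which $z$ passes level $y$ is

$$\tau(y)=s+\int_1^y(h_{s'}-h_s),$$

and $\tau(z(t))=t$ for almost every $t\in[s,s']$. Between times $s$ and $\tau(y)$, the fixed bid $y$ wins the top slot. By (3), the function

$$y\,U(\tau(y))-\Big(\alpha s+(1-\alpha)\int_1^yh_s\Big)-(\tau(y)-s)$$

is therefore $y$ times the gap between $U$ and the score of $y$ at time $\tau(y)$. It is nonnegative, and it vanishes at $y=z(t)$ for almost every $t$.

For almost every $t$ we may differentiate it at that point, and the derivative is zero. Using $z(t)U'(t)=(1+\alpha)/2$ and $\tau'=h_{s'}-h_s$, we get

$$(1-\alpha)\big(h_s+h_{s'}\big)(z(t))=2U(t).$$

Consequently,

$$\|h_{s'}\|^2-\|h_s\|^2=\int_s^{s'}\frac{(h_s+h_{s'})(z(t))}{z(t)}\,dt=\frac4{1-\alpha^2}\int_s^{s'}U(t)U'(t)\,dt.$$

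So $\|h_t\|^2-2U(t)^2/(1-\alpha^2)$ is constant on $[s,s']$. This function is Lipschitz in $t$, because the densities are bounded and $\int|h_{t'}-h_t|=|t'-t|$. By Claim 3 its derivative is zero almost everywhere. It vanishes at $t=0$, which proves the claim.

*Identification of the limit.* Let $\zeta$ maximize the score at time $t>0$, so that $\langle h_t,k_\zeta\rangle=U(t)$. By (3) and Claim 4,

$$\Big\|h_t-\frac{2U(t)}{1-\alpha^2}\,k_\zeta\Big\|^2=\|h_t\|^2-\frac{2U(t)^2}{1-\alpha^2}=0.\tag8$$

Thus either the maximizer is unique and interior, or the maximizers are 1 and $1/\alpha$. The set $Z$ of times in $(0,1]$ with the second property is relatively closed. It is also null, by Claim 1.

On a component of $(0,1]\setminus Z$, the maximizer $\zeta(t)$ is continuous and equals $z(t)$ almost everywhere. Locally in time, no mass is added to $h_t$ near $1/\alpha$. By (8), $U(t)/\zeta(t)$ is therefore constant on the component. Call this constant $\alpha\psi$.

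Integrating the formula for $h_t$ in (8) gives $t=\psi(1+\alpha\zeta(t)^2)/(1+\alpha)$, which is (4). The component can end only when $\zeta$ reaches an endpoint or $t$ reaches 1, so it equals $(\psi,\psi/\alpha)\cap(0,1]$. Since $Z$ is null, consecutive components abut. Hence $b=\beta_\varphi$ almost everywhere for some $\varphi$. ∎

### 5.3 From Paths to Agents

**Lemma 5.** *Fix $\epsilon$, and consider a sequence of $\kappa$-accurate histories with $\kappa\to0$ and $T\to\infty$. Rescale time to $[0,1]$.*

*If $n$ is fixed, then along a subsequence the bids converge weakly to a path. If $n\to\infty$, then along a subsequence the empirical distribution of the bids converges weakly to some $p(t)$ such that $(p,p)$ is a path. In both cases the spread of the path is at most $\limsup\frac1T\sum_tD_t$.*

*Proof.* View the bid indicators, or their averages when $n\to\infty$, as step functions of time. Take a weak-$*$ limit in $L^\infty[0,1]$. The scores divided by $T$ converge uniformly. When $n\to\infty$, they differ from the scores against the empirical distribution by $O(1/n)$. The first accuracy condition passes to the limit and gives Definition 2.

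On a path, the maximum score of bidder $i$ grows at rate $u(p^i,p^{-i})$. By (2), the average maximum score at time 1 is

$$\int_0^1u(m,m)\,dt-\tfrac{1-\alpha}4\cdot\text{spread}.$$

By the second accuracy condition, this is at least the limit of the average realized utility. That utility is also given by (2), with $D_t$ in place of $D$. The term $u(m,m)$ is affine in the bids and passes to the limit, so the bound on the spread follows. ∎

**Lemma 6.** *Let $\delta$ and $\xi$ be as in Proposition 1, and let $\epsilon\le\xi$. There is $\kappa>0$, independent of $n$, such that every $\kappa$-accurate history with $T\ge1/\kappa$ and $\sum_tD_t\le\xi T$ has $\Delta_T\le\delta$.*

*Proof.* Otherwise Lemma 5 gives a limit of counterexamples that is a path with spread at most $\xi$. This path is within less than $\delta$ of some $\beta_\varphi$. Since $\beta_\varphi(t/T)=\beta_{\varphi T}(t)$ and $\beta_\varphi$ is continuous almost everywhere, weak convergence gives $\limsup\Delta_T<\delta$. This is a contradiction. ∎

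*Proof (Theorem 2).* For mean-based agents, the sum in the first accuracy condition has expectation $o(T^2)$. The second condition is assumed. For every $\kappa$ the history is thus $\kappa$-accurate with probability tending to 1, and Lemma 6 applies. ∎

*Proof (Theorem 1, except for the case $n\ge n_0$).* We have $\frac1T\sum_t\mathbb E[D_t]\to0$ in each case. In case (a) this is Lemma 2, and in case (b) it is Lemma 3. In case (c) with $\eta T=o(\log T)$ it follows from Lemmas 3 and 4. Now apply Markov's inequality and Lemmas 1 and 6. ∎

*Proof (Corollary 1).* By Lemma 1, each user's total utility is within $o(T)$ of his best score. By (5) and Section 5.1, this score approaches $\alpha\varphi_t\zeta$. Dividing by (4) gives the formula. It equals $\alpha$ at both ends of $[1,1/\alpha]$ and peaks at $\zeta=\alpha^{-1/2}$. The total welfare in every round is $n(1+\alpha)/2$. ∎

## 6 Large Markets

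### 6.1 Independently Learning Agents

With private feedback, the agents' scores differ. We show that in a large market this cannot destroy synchronization once it has begun.

**Lemma 7.** *Let $\delta$ be sufficiently small in terms of $\alpha$, let $\xi\le\delta$ be as in Proposition 1, and let $\epsilon\le\xi$. There is $\kappa>0$ with the following property. Suppose that $n,t_0\ge1/\kappa$, that all initial segments with lengths in $[t_0,T]$ are $\kappa$-accurate, and that $\sum_{t\le t_0}D_t\le\xi t_0/2$. Then $\sum_{t\le T}D_t\le\xi T$.*

*Proof.* Take counterexamples with $\kappa\to0$. Cut each at the first time $T>t_0$ at which the conclusion fails. Then

$$\sum_{t_0<t\le T}D_t>\xi T/2.\tag9$$

Pass to a subsequence with $t_0/T\to s_0$, and let $(p,p)$ be the limit path from Lemma 5.

Lemma 6 applies to every shorter segment of length at least $t_0$. By (5), for each $s\in(s_0,1)$ the normalized scores $S(\cdot,s)/s$ are within $C\sqrt\delta$ of $(1-x)H_\varphi(x,1)$ for some $\varphi\in[\alpha,1]$. These cycle scores depend continuously on $(x,\varphi)$, and their maximizers were found in Section 5.1.

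Fix a small $r>0$. By compactness, if $\delta$ is small enough then the support of $p(s)$ lies either within $r$ of one point of $[0,1-\alpha]$, or within $r$ of $\{0,1-\alpha\}$. For almost every $s$, all bids in this support have the same utility against $p(s)$. We show that the support is a single point.

*Case I: The support lies within $r$ of one point.* If it contains two or more bids, the highest gets at least $(1-\alpha)/2$ more clicks than the lowest. Its utility is then larger by at least $\alpha(1-\alpha)/2-O(r)$, which is impossible for small $r$.

*Case II: There is mass $q\in(0,1)$ near 0 and mass $1-q$ near $1-\alpha$.* The highest bid near 0 has utility at least $\alpha+(1-\alpha)q/2-r$. The lowest bid near $1-\alpha$ has utility at most $\alpha-\alpha(1-\alpha)(1-q)/2+r$. The difference is at least $\alpha(1-\alpha)/2-2r$, which is again impossible.

So $p(s)$ is a point mass at some $b(s)$ for almost every $s>s_0$. Test the weak-$*$ convergence against the indicators $\mathbf 1[b(s)=x]$. This shows that the fraction of bidders not bidding $b(s)$ has integral tending to 0 over $(s_0,1)$. The distance $D_{\lceil sT\rceil}$ is at most twice this fraction, which contradicts (9). ∎

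*Proof (Theorem 1, the case $n\ge n_0$).* We may assume that $\delta$ is small. Take $\xi$ and $\kappa$ from Lemmas 6 and 7, applied with $\delta/2$. Put $t_0=\lceil L/\eta\rceil$, where $L$ is large enough for two purposes:

- Lemma 1 holds with $\kappa/2$.
- The average in Lemma 3, taken over $t_0$ rounds, is at most $\xi\delta/8$.

Now choose $n_0$ large. An arbitrary bidder changes the normalized averages in Definition 1 by at most $1/n$. So all segments of length at least $t_0$ are $\kappa$-accurate with probability tending to 1.

Since $\eta t_0\to L$ and $\eta\sqrt{t_0}\to0$, Lemma 4 gives $\sum_{t\le t_0}\mathbb E[D_t]\le\xi\delta t_0/4$ for all $n\ge n_0$ and all large $T$. By Markov's inequality, the hypotheses of Lemma 7 hold with probability at least $1-\delta/2-o(1)$. On that event Lemmas 7 and 6 give $\Delta_T\le\delta/2$. As $\Delta_T\le1$ always, the theorem follows. ∎

### 6.2 Reporting to One's Own Agent

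*Proof (Theorem 3).* By Theorem 1(c), the market follows the cycle whatever the user's agent does. Lemma 1 applies to this agent with utilities computed from the reported value $w$. Since utilities are bounded, it suffices to consider deterministic sequences of histories along which $\epsilon$, $\Delta_T$ and the errors in Lemma 1 tend to 0.

Rescale time to $[0,1]$ and pass to a subsequence. The phase then converges to some $\varphi\in[\alpha,1]$. The user's clicks, divided by $T$, converge to a measure $\chi$ on pairs (time, bid), whose time marginal is at most $dt$. Put

$$U_w(t)=\max_x\,(w-x)H_\varphi(x,t).$$

By (5) and Lemma 1, $\chi$ is carried by the maximizers in this expression, and

$$\int_{[0,t]\times[0,1]}(w-x)\,d\chi=U_w(t).$$

The user's true utility up to time $t$ is therefore

$$U_w(t)-(w-1)\,\chi([0,t]\times[0,1]).$$

A truthful user gets $U_1(t)$. The mean of $U_1(t)/t$ over a full period of logarithmic time does not depend on $\varphi$. We may therefore compare the two reports at the same phase.

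Let $w\downarrow1$ along any sequence of such limits. Pass to a subsequence along which $\varphi$ and $\chi$ converge. The limit of $\chi$ satisfies the two properties above with $w=1$, so it is carried by the graph of $\beta_\varphi$. Since $U_1'=(1+\alpha)(1-\beta_\varphi)/2$, its time marginal is $\frac{1+\alpha}2\,dt$.

The quotient $(U_w(t)-U_1(t))/(w-1)$ lies between the values of $H_\varphi(\cdot,t)$ at a maximizer for 1 and at a maximizer for $w$. Unless $t$ starts a war, it thus tends to

$$H_\varphi(\beta_\varphi(t),t)=\alpha\varphi_t\zeta^2=(1+\alpha)t-\varphi_t,$$

where the last equality is (4).

The gain in average utility at time $t$, divided by $w-1$, therefore converges boundedly to $(1+\alpha)/2-\varphi_t/t$. The mean of $\varphi_t/t$ over a period of logarithmic time is $(1-\alpha)/\ln(1/\alpha)$. The resulting limit does not depend on the subsequence, which proves the theorem. ∎

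## References

1. Y. Kolumbus and N. Nisan. Auctions between regret-minimizing agents. *WWW*, 2022.
2. B. Edelman and M. Ostrovsky. Strategic bidder behavior in sponsored search auctions. *Decision Support Systems* 43, 2007.
3. K. Burdett and K. Judd. Equilibrium price dispersion. *Econometrica* 51, 1983.
4. H. Varian. A model of sales. *American Economic Review* 70, 1980.
5. Z. Feng, G. Guruganesh, C. Liaw, A. Mehta and A. Sethi. Convergence analysis of no-regret bidding algorithms in repeated auctions. *AAAI*, 2021.
6. X. Deng, X. Hu, T. Lin and W. Zheng. Nash convergence of mean-based learning algorithms in first price auctions. *WWW*, 2022.
7. M. Ş. Ahunbay, W. Zheng and T. Lin. Gradient dynamics in first-price auctions: iterative strategy elimination via cubic potentials. arXiv:2606.05108, 2026.
8. M. Bichler, P. Hierhager and J.-S. Höhener. Global last-iterate convergence of symmetric gradient play in Möbius pricing games. arXiv:2611.28897, 2026.
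9. N. Nisan and E. Zerah. Domination-avoiding learning agents cannot collude. arXiv:2606.01275, 2026.
10. E. Maskin and J. Tirole. A theory of dynamic oligopoly, II. *Econometrica* 56, 1988.
11. E. Hopkins and R. Seymour. The stability of price dispersion under seller and consumer learning. *International Economic Review* 43, 2002.
12. R. Lahkar. The dynamic instability of dispersed price equilibria. *Journal of Economic Theory* 146, 2011.
13. T. Cason, D. Friedman and E. Hopkins. An experimental investigation of price dispersion and cycles. *Journal of Political Economy* 129, 2021.
14. L. Shapley. Some topics in two-person games. In *Advances in Game Theory*, 1964.
15. A. Gaunersdorfer and J. Hofbauer. Fictitious play, Shapley polygons, and the replicator equation. *Games and Economic Behavior* 11, 1995.
16. J. Hofbauer, S. Sorin and Y. Viossat. Time average replicator and best-reply dynamics. *Mathematics of Operations Research* 34, 2009.
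17. M. Benaïm, J. Hofbauer and E. Hopkins. Learning in games with unstable equilibria. *Journal of Economic Theory* 144, 2009.
18. O. Biggar and C. Papadimitriou. Computing stable limit cycles of learning in games. arXiv:2602.11315, 2026.
19. Y. K. Cheung and G. Piliouras. Chaos, extremism and optimism: volume analysis of learning in games. *NeurIPS*, 2020.
20. J. Bailey, S. G. Nagarajan and G. Piliouras. Stochastic multiplicative weights updates in zero-sum games. arXiv:2110.02134, 2021.
21. E. Gofer and Y. Mansour. Lower bounds on individual sequence regret. *Machine Learning* 103, 2016.
22. A. Constantin and W. Strauss. Stability of peakons. *Communications on Pure and Applied Mathematics* 53, 2000.
23. M. Braverman, J. Mao, J. Schneider and S. M. Weinberg. Selling to a no-regret buyer. *EC*, 2018.

## Appendix: Accuracy of Leader Agents

*Proof (Lemma 1).* We omit the index $i$ and put $W_t=\sum_{r\le t}g_r$. Convexity gives $\Psi(0)\ge\Psi(\theta)-\langle\nabla\Psi(\theta),\theta\rangle$. The bounded Hessian gives $\Psi(\theta_{t+1})-\Psi(\theta_t)=\eta\langle p_t,g_t\rangle+O(\eta^2)$. Since $\theta_1$ and $\Psi-\max$ are bounded, it follows that

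$$\max_xW_{t-1}(x)-\langle p_t,W_{t-1}\rangle\le\frac C\eta,\qquad\Big|\max_xW_t(x)-\sum_{r\le t}\langle p_r,g_r\rangle\Big|\le\frac C\eta+C\eta t.$$

Under private feedback $W_t=\sigma_t$. The first bound then shows that the agent is mean-based, with $\gamma_T=O((\eta T)^{-1/2})$.

Under each type of feedback, the following are martingales:

- $W_t(x)-\sigma_t(x)$, for each bid $x$;
- $\sum_{r\le t}\langle p_r,g_r\rangle$ minus the actual total utility;
- $\sum_{r\le t}\big(\sigma_{r-1}(b_r)-\langle p_r,\sigma_{r-1}\rangle\big)$.

Their increments in round $r$ are $O(1)$, $O(1)$ and $O(r)$, respectively. Apply the maximal form of Azuma's inequality and a union bound over $t\ge L/\eta$. With probability tending to 1, for every such $t$, their absolute values up to time $t$ are at most $\kappa t/10$, $\kappa t/10$ and $\kappa t^2/10$. Combining these estimates with the two displayed bounds proves the lemma with $L=10C/\kappa$. ∎
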